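\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A short proof of flexibility and rigidity]{A short proof of flexibility and rigidity for steady Euler flows in an infinite channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Xie and Zhang proved that many shear flows without stagnation points in an infinite channel are far-field limits of smooth non-shear steady Euler flows, while for a dense family of analytic profiles no such analytic flow exists. We give a short proof of their theorem. The smooth flow is a constrained minimizer, and its Lagrange multiplier is absorbed into a part of the vorticity function that the far field does not see. The dense family is obtained by adding a small rational function to the profile, after which rigidity follows from the identity theorem and the maximum principle. The method also shows that every smooth shear flow without stagnation points is flexible in the smooth category.
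\end{abstract}

\maketitle

\section{Introduction}

The velocity $\vv$ and the pressure $P$ of an ideal incompressible planar fluid obey the Euler equations
\begin{equation}\label{eq:Euler}
\partial_t\vv+\vv\cdot\nabla\vv+\nabla P=0,\qquad \nabla\cdot\vv=0.
\end{equation}
In an infinite channel, a shear flow without stagnation points sweeps small disturbances off to infinity, as Guo and Luo showed in~\cite{GL}. The Couette flow has a stagnation line, and it supports small steady vortices~\cite{GLQ}. For disturbances of arbitrary size, one is led to the following question from~\cite{HXZ}.

\begin{question}\label{q}
If a steady flow in the channel tends at both ends to a shear flow without stagnation points, does it coincide with that shear flow?
\end{question}

Hypotheses on the interior of the flow give positive answers. Hamel and Nadirashvili~\cite{HN} proved that a steady flow whose speed has a positive lower bound is a shear flow. Gui, Wang, Xu and Yang~\cite{GWXY} reached the same conclusion when almost every regular streamline joins the two ends of the channel. For flows without reversal in a finite channel, see~\cite{CFZ}.

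In terms of the stream function $\psi$, with $\vv=\nabla^\perp\psi=(\psi_y,-\psi_x)$, the steady form of \eqref{eq:Euler} is $\nabla^\perp\psi\cdot\nabla\Delta\psi=0$. It holds for every smooth solution of a semilinear equation $\Delta\psi=F(\psi)$. The converse depends on regularity. In a bounded simply connected domain it is true for non-radial analytic flows~\cite{EHSX}, but it fails for many smooth flows~\cite{EH}. Huang, Xie and Zhang~\cite{HXZ} discovered that the answer to Question~\ref{q} also depends on regularity. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Main result}
Let $\Omega=\R\times(-1,1)$, and let $\varphi\in C^\infty([-1,1])$ satisfy $\varphi'>0$ on $[-1,1]$. The problem is
\begin{equation}\label{eq:problem}
\left\{
\begin{aligned}
&\nabla^\perp\psi\cdot\nabla\Delta\psi=0\quad\text{in }\Omega,\\
&\psi(x,\pm1)=\varphi(\pm1),\\
&\lim_{|x|\to\infty}\|\psi(x,\cdot)-\varphi\|_{C^2([-1,1])}=0.
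\end{aligned}
\right.
\end{equation}
A solution is a \emph{shear flow} if it does not depend on $x$. By the last condition, the only shear solution is $\psi=\varphi(y)$.

\begin{theorem}[{\cite[Theorem 1.1]{HXZ}}]\label{thm:main}
\leavevmode
\begin{itemize}
\item[(i)] If $\varphi\in C^\infty([-1,1])$ satisfies
\begin{equation}\label{eq:hyp}
\varphi'>0,\qquad \varphi'''>0,\qquad \varphi'\varphi''''<\varphi''\varphi'''\qquad\text{on }[-1,1],
\end{equation}
then \eqref{eq:problem} has a non-shear solution $\psi\in C^\infty(\overline\Omega)$.
\item[(ii)] For all $\varphi$ in a dense subset of $\{\varphi\in C^\omega([-1,1]):\varphi'>0\}$, every solution of \eqref{eq:problem} that is analytic in $\overline\Omega$ is a shear flow.
\end{itemize}
\end{theorem}

\begin{remark}[The hypotheses in part (i)]
Our proof does not use the third inequality in \eqref{eq:hyp}. One more computation removes the second as well; see Proposition~\ref{prop:all}. Consequently every profile in the dense family of part (ii) is flexible in the smooth category and rigid in the analytic category.
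\end{remark}

\begin{remark}[The topology in part (ii)]
The rigid approximations of $\varphi$ have the form $\varphi+\ep q$, with $q\in C^\omega([-1,1])$ independent of $\ep$. Density therefore holds in every vector space topology on $C^\omega([-1,1])$, including the usual inductive limit topology.
\end{remark}

\begin{remark}
The paper \cite{HXZ} also contains an example of an analytic non-shear solution (Proposition 2.2 there) and a result on the particular perturbations $\varphi+\ep y$ (Proposition 4.1 there). These are not part of Theorem~\ref{thm:main}, and we neither use nor reprove them.
\end{remark}

\subsection{Ideas of the proofs}
We start from the same observation as \cite{HXZ}. The relation $\varphi''=F(\varphi)$ prescribes $F$ only on the range of $\varphi$. A smooth $F$ can be chosen freely elsewhere, and an analytic $F$ cannot.

For flexibility, \cite{HXZ} fixes an extension of $F$ in advance and looks for a saddle point of the energy. This requires a min--max scheme in a cone of symmetric functions, a deformation by a nonlinear heat flow whose blow-up must be excluded, and a Palais--Smale condition. Here the variational problem selects the extension. We take an $F$ for which the energy is convex, and minimize under the constraint $\int_\Omega K(\psi)=1$, where $K$ is supported above the range of $\varphi$. A minimizer solves
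\[
\Delta\psi=F(\psi)-\lambda K'(\psi).
\]
Whatever $\lambda$ is, this equation describes a steady flow and has $\varphi$ as a solution. The support of $K$ also gives compactness: after Steiner symmetrization, $K(\psi)$ vanishes outside a fixed rectangle along a minimizing sequence.

The use of a vortex strength as a Lagrange multiplier, together with Steiner symmetrization, is borrowed from Fraenkel and Berger~\cite{FB} and Norbury~\cite{No}, who constructed vortex rings and vortex pairs in a uniform stream. For related semilinear problems in a strip, see~\cite{Am,BBT}. Our contribution to part (i) is to see that this classical scheme applies on top of the prescribed shear.

For rigidity, \cite{HXZ} first derives a global semilinear equation for every analytic solution. That step relies on the classification theorem of~\cite{EHSX}, the structure of analytic sets and Puiseux series. It is followed by a case analysis at the endpoints of the maximal monotone continuation of $\varphi$. All of this can be avoided if $\varphi$ continues to an analytic diffeomorphism from an interval \emph{onto} $\R$. In that case $F$ is analytic on the whole line, and the identity theorem carries the equation $\Delta\psi=F(\psi)$ from the far field to all of $\Omega$. The maximum principle argument of \cite[Lemma 4.1]{HXZ}, which we reproduce, then gives $\psi=\varphi$. These profiles are a special case of those in \cite[Corollary 4.1]{HXZ}. The point is that this easy case is already dense, since one can add a small pole on each side of $[-1,1]$.

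\subsection{Organization of the paper}
Section~\ref{sec:flex} reduces part (i) to the existence of a weak solution, which is constructed in Section~\ref{sec:min}. Part (ii) is proved in Section~\ref{sec:rigid}. Appendix~\ref{sec:app}, which is not needed for Theorem~\ref{thm:main}, extends part (i) to all profiles with $\varphi'>0$. We write $\|\cdot\|$ for the norm of $L^2(\Omega)$.

\section{Flexibility of smooth steady states}\label{sec:flex}

Let $\varphi\in C^\infty([-1,1])$ with $\varphi'>0$, and let $F$ satisfy
\begin{equation}\label{eq:F}
F\in C^\infty(\R),\qquad \sup_\R|F'|<\infty,\qquad \varphi''=F(\varphi)\ \text{ on }[-1,1].
\end{equation}
We seek $\psi=\varphi+u$ with $u\in H^1_0(\Omega)$. Define
\begin{gather*}
G(s,y)=\int_0^s\big[F(\varphi(y)+t)-F(\varphi(y))\big]\,dt,\\
I(u)=\int_\Omega\Big\{\frac{|\nabla u|^2}{2}+G(u,y)\Big\}\,dx\,dy .
\end{gather*}
The energy $I$ is finite because $|G(s,y)|\le Cs^2$. We shall choose $F$ so that $I$ has two properties.
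\begin{itemize}
\item[(I1)] \textbf{Coercivity:} there is $c>0$ with $I(u)\ge c\|\nabla u\|^2$ for all $u\in H^1_0(\Omega)$.
\item[(I2)] \textbf{Lower semicontinuity:} if $u_n\to u$ weakly in $H^1_0(\Omega)$ and almost everywhere, then $I(u)\le\liminf I(u_n)$.
\end{itemize}
Next put $b=\varphi(1)+1$ and
\[
K(s)=e^{-1/(s-b)}\quad\text{for }s>b,\qquad K(s)=0\quad\text{for }s\le b.
\]
The function $K$ is smooth with bounded derivatives, $0\le K<1$, $K(s)\to1$ as $s\to\infty$, and $K'>0$ wherever $K>0$. Moreover,
\begin{equation}\label{eq:K}
K(\varphi(y)+s)=K'(\varphi(y)+s)=0\qquad\text{for }s\le1,\ |y|\le1.
\end{equation}

\begin{proposition}[A nonzero weak solution]\label{prop:weak}
Assume \eqref{eq:F}, {\rm(I1)} and {\rm(I2)}. Then there is $\lambda\in\R$ such that, with $f=F-\lambda K'$, the equation
\begin{equation}\label{eq:u}
\Delta u=f(\varphi+u)-f(\varphi)\qquad\text{in }\Omega
\end{equation}
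has a nonzero weak solution $u\in H^1_0(\Omega)$.
\end{proposition}

We postpone the proof to Section~\ref{sec:min}. The passage to a smooth solution is routine; compare \cite[Lemma 2.1]{HXZ}.

\begin{lemma}[Regularity and decay]\label{lem:reg}
Let $f\in C^\infty(\R)$ have bounded derivative, and let $u\in H^1_0(\Omega)$ be a weak solution of \eqref{eq:u}. Then $u\in C^\infty(\overline\Omega)$, and $\|u(x,\cdot)\|_{C^2([-1,1])}\to0$ as $|x|\to\infty$.
\end{lemma}

\begin{proof}
For $a\in\R$ let $Q_r=[a-r,a+r]\times[-1,1]$. Since $u$ vanishes on the walls, the local regularity theory for the Laplacian \cite[Chapters 6 and 8]{GT} gives
\begin{align}
\|u\|_{H^2(Q_2)}&\le C\big(\|u\|_{H^1(Q_3)}+\|\Delta u\|_{L^2(Q_3)}\big),\label{eq:H2}\\
\|u\|_{C^{k+2,1/2}(Q_1)}&\le C_k\big(\|u\|_{C^0(Q_2)}+\|\Delta u\|_{C^{k,1/2}(Q_2)}\big),\qquad k\ge0,\label{eq:Schauder}
\end{align}
whenever the right-hand sides are finite. Here and below the constants do not depend on $a$.

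Write \eqref{eq:u} as $\Delta u=mu$, where $m=\int_0^1f'(\varphi+tu)\,dt$ is bounded. By \eqref{eq:H2} and the Sobolev embedding,
\[
\|u\|_{C^{0,1/2}(Q_2)}\le C\|u\|_{H^1(Q_3)}.
\]
In particular $u$, and hence $m$, is bounded in $C^{0,1/2}(Q_2)$ uniformly in $a$. Now \eqref{eq:Schauder} with $k=0$ gives
\[
\|u\|_{C^{2,1/2}(Q_1)}\le C\|u\|_{H^1(Q_3)}\longrightarrow0\qquad\text{as }|a|\to\infty .
\]
Smoothness follows from \eqref{eq:u} and \eqref{eq:Schauder} by induction on $k$.
\end{proof}

\begin{proof}[Proof of part {\rm(i)} of Theorem~\ref{thm:main}]
\textbf{Step 1. Choice of $F$.} On $[\varphi(-1),\varphi(1)]$ let $F=\varphi''\circ\varphi^{-1}$, so that $F'(\varphi)=\varphi'''/\varphi'>0$. Extend $F'$ to a nonnegative function in $C_c^\infty(\R)$ and integrate. This gives a nondecreasing $F$ satisfying \eqref{eq:F}, and therefore $G\ge0$. Thus (I1) holds with $c=1/2$. Property (I2) follows from Fatou's lemma and the weak lower semicontinuity of $\|\nabla u\|$.

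\textbf{Step 2. The steady flow.} Take $f$ and $u$ from Proposition~\ref{prop:weak} and let $\psi=\varphi+u$. By Lemma~\ref{lem:reg}, $\psi$ is smooth in $\overline\Omega$ and satisfies the boundary and far-field conditions in \eqref{eq:problem}. By \eqref{eq:K} we have $f(\varphi)=F(\varphi)=\varphi''$, so \eqref{eq:u} reads $\Delta\psi=f(\psi)$. Hence $\nabla^\perp\psi\cdot\nabla\Delta\psi=0$. Since $u\ne0$, the solution $\psi$ is not a shear flow.
\end{proof}

\section{Construction of the constrained minimizer}\label{sec:min}

This section proves Proposition~\ref{prop:weak} by minimizing $I$ on the set
\[
\mathcal M=\{u\in H^1_0(\Omega):N(u)=1\},\qquad N(u)=\int_\Omega K(\varphi+u)\,dx\,dy .
\]

We use two facts about $u\in H^1_0(\Omega)$. First, integration from the lower wall gives $u(x,y)^2\le2\int_{-1}^1u_y(x,t)^2\,dt$, whence
\begin{equation}\label{eq:slice}
\int_\R u(x,y)^2\,dx\le2\|\nabla u\|^2\qquad\text{for a.e. }y\in(-1,1).
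\end{equation}
In particular $\|\nabla u\|$ is an equivalent norm on $H^1_0(\Omega)$.

Second, if $u\ge0$, let $u^*$ be its Steiner symmetrization in $x$. That is, $u^*(\cdot,y)$ is even, nonincreasing in $|x|$, and equimeasurable with $u(\cdot,y)$. The classical P\'olya--Szeg\H{o} inequality, applied to the extension of $u$ by zero, states that
\begin{equation}\label{eq:PS}
u^*\in H^1_0(\Omega)\qquad\text{and}\qquad\|\nabla u^*\|\le\|\nabla u\|;
\end{equation}
see, for example, \cite[Theorem 8.2]{BS}.

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
\textbf{Step 1. A symmetric minimizing sequence.} Choose $0\le v\in C_c^\infty(\Omega)$ with $|\{v>0\}|>1$. The continuous function $t\mapsto N(tv)$ vanishes at $t=0$ and tends to $|\{v>0\}|$ as $t\to\infty$. So $\mathcal M$ is not empty.

Let $u\in\mathcal M$ and $u_+=\max\{u,0\}$. Then $N(u_+)=N(u)$ by \eqref{eq:K}, and
\[
I(u)=I(u_+)+I(\min\{u,0\})\ge I(u_+)
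\]
by (I1). Passing from $u_+$ to $(u_+)^*$ preserves both $N$ and the integral of $G$, by equimeasurability on each horizontal line. By \eqref{eq:PS}, it therefore does not increase $I$. Hence $I$ has a minimizing sequence $u_n\in\mathcal M$ with $u_n=u_n^*\ge0$.

\textbf{Step 2. Existence of a minimizer.} By (I1), $L:=\sup_n\|\nabla u_n\|^2$ is finite. By weak compactness and Rellich's theorem on bounded rectangles, we may assume that $u_n\to u$ weakly in $H^1_0(\Omega)$ and almost everywhere. Monotonicity in $|x|$ and \eqref{eq:slice} give
\[
2|x|\,u_n(x,y)^2\le\int_{-|x|}^{|x|}u_n(t,y)^2\,dt\le2L\qquad\text{a.e. in }\Omega .
\]
Thus $u_n\le1$ for $|x|\ge L$, and \eqref{eq:K} shows that
\[
0\le K(\varphi+u_n)\le\mathbf 1_{\{|x|\le L\}}\qquad\text{a.e. in }\Omega .
\]
Dominated convergence yields $N(u)=1$. By (I2), $u$ minimizes $I$ on $\mathcal M$. It is nonzero because $N(0)=0$.

\textbf{Step 3. The equation.} Let $W(s,y)$ be either $G(s,y)$ or $K(\varphi(y)+s)$. In both cases $W(0,y)=W_s(0,y)=0$ and $W_{ss}$ is bounded. By Taylor's formula, $v\mapsto\int_\Omega W(v,y)$ is of class $C^1$ on $L^2(\Omega)$, with gradient $W_s(v,y)$. So $I$ and $N$ are $C^1$ on $H^1_0(\Omega)$.

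Since $N(u)=1$, we have $K'(\varphi+u)>0$ on a set of positive measure, so $N'(u)\ne0$. The Lagrange multiplier rule gives $\lambda\in\R$ with $I'(u)=\lambda N'(u)$. In the weak sense, this says
\[
-\Delta u+F(\varphi+u)-F(\varphi)=\lambda K'(\varphi+u),
\]
which is \eqref{eq:u} because $K'(\varphi)=0$.
\end{proof}

\section{Rigidity of analytic steady states}\label{sec:rigid}

Part (ii) rests on the following criterion.

\begin{proposition}\label{prop:rigid}
Let $\varphi$ be analytic on an open interval $J\supset[-1,1]$, with $\varphi'>0$ on $J$ and $\varphi(J)=\R$. If $\psi\in C^2(\overline\Omega)$ is analytic in $\Omega$ and solves \eqref{eq:problem}, then $\psi(x,y)\equiv\varphi(y)$.
\end{proposition}

\begin{proof}[Proof of part {\rm(ii)} of Theorem~\ref{thm:main}]
Let $\varphi\in C^\omega([-1,1])$ with $\varphi'>0$. Choose $r>1$ such that $\varphi$ extends analytically, with positive derivative, to a neighborhood of $[-r,r]$. For $\ep>0$ set
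\[
\varphi_\ep=\varphi+\ep q,\qquad q(y)=\frac{y}{r^2-y^2}.
\]
On $J=(-r,r)$ the function $q$ is analytic, $q'=(r^2+y^2)/(r^2-y^2)^2>0$, and $q(y)\to\pm\infty$ as $y\to\pm r$. Hence $\varphi_\ep'>0$ on $J$ and $\varphi_\ep(J)=\R$, so Proposition~\ref{prop:rigid} applies to $\varphi_\ep$. Since $q$ is a fixed element of $C^\omega([-1,1])$, we have $\varphi_\ep\to\varphi$ in $C^\omega([-1,1])$ as $\ep\to0$.
\end{proof}

For the rest of the section, $\varphi$ and $\psi$ are as in Proposition~\ref{prop:rigid}. By the inverse function theorem, $\varphi^{-1}:\R\to J$ is analytic. Therefore
\[
F=\varphi''\circ\varphi^{-1}
\]
is defined and analytic on all of $\R$.

\subsection{The semilinear equation}

\begin{lemma}\label{lem:semilinear}
We have $\Delta\psi=F(\psi)$ in $\Omega$.
\end{lemma}

\begin{proof}
By the far-field condition, there is $R$ such that $\psi_y>0$ in $D=(R,\infty)\times(-1,1)$. In view of the boundary values of $\psi$, the map $(x,y)\mapsto(x,\psi(x,y))$ is a diffeomorphism of $D$ onto $(R,\infty)\times(\varphi(-1),\varphi(1))$. So in $D$ we can write $\Delta\psi=\omega(x,\psi)$ for a smooth function $\omega(x,s)$. The Euler equation becomes
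\[
0=\nabla^\perp\psi\cdot\nabla\Delta\psi=\psi_y\,\omega_x(x,\psi).
\]
Hence $\omega=\omega(s)$ does not depend on $x$.

Fix $y\in(-1,1)$. By the far-field condition,
\[
\psi_{xx}(x,y)=\omega(\psi(x,y))-\psi_{yy}(x,y)\longrightarrow\omega(\varphi(y))-\varphi''(y)\qquad\text{as }x\to\infty .
\]
This limit is zero, since otherwise $\psi(\cdot,y)$ would be unbounded. Thus $\omega=F$ on $(\varphi(-1),\varphi(1))$. The function $\Delta\psi-F(\psi)$ is therefore zero in $D$. It is analytic in the connected set $\Omega$, so it vanishes identically.
\end{proof}

\subsection{Uniqueness for the semilinear equation}
The substitution below is the one used in \cite[Lemma 4.1]{HXZ}.

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
Let $w=\varphi^{-1}(\psi)$ and $h=w-y$. By Lemma~\ref{lem:semilinear},
\[
\varphi'(w)\Delta w+\varphi''(w)|\nabla w|^2=\Delta\psi=\varphi''(w).
\]
Since $\Delta w=\Delta h$ and $|\nabla w|^2-1=(h_x,2+h_y)\cdot\nabla h$, we obtain
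\[
\Delta h+\mathbf V\cdot\nabla h=0\quad\text{in }\Omega,\qquad \mathbf V=\frac{\varphi''(w)}{\varphi'(w)}\,(h_x,2+h_y).
\]
The field $\mathbf V$ is locally bounded. By the strong maximum principle \cite[Theorem 3.5]{GT}, $h$ cannot attain its maximum or minimum in $\Omega$ unless it is constant. But $h$ is continuous on $\overline\Omega$, vanishes on $\partial\Omega$, and tends to zero uniformly as $|x|\to\infty$. Hence $h\equiv0$, that is, $\psi\equiv\varphi$.
\end{proof}

The proof of Theorem~\ref{thm:main} is complete.

\appendix

\section{Flexibility of all non-stagnant profiles}\label{sec:app}

The hypothesis $\varphi'''>0$ served only to verify (I1) and (I2). Without it, both properties can be obtained by completing a square, in the manner of Bogomolny~\cite{Bo}.

\begin{proposition}\label{prop:all}
For every $\varphi\in C^\infty([-1,1])$ with $\varphi'>0$ on $[-1,1]$, the problem \eqref{eq:problem} has a non-shear solution $\psi\in C^\infty(\overline\Omega)$.
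\end{proposition}

\begin{proof}
Extend $\varphi'\circ\varphi^{-1}$ to a function $p\in C_c^\infty(\R)$, and let $F=pp'$. Differentiating $\varphi'=p(\varphi)$ shows that \eqref{eq:F} holds. Set
\[
g(s,y)=p(\varphi(y)+s)-p(\varphi(y)),\qquad \Gamma(s,y)=\int_0^sg(t,y)\,dt .
\]
Then $|g|\le M|s|$ with $M=\max|p'|$, and $\Gamma_y=p(\varphi)g-F(\varphi)s$. Consequently
\[
G(s,y)=\tfrac12p(\varphi+s)^2-\tfrac12p(\varphi)^2-F(\varphi)s=\tfrac12g^2+\Gamma_y .
\]
Let $u\in H^1_0(\Omega)$. For almost every $x$, the function $y\mapsto\Gamma(u(x,y),y)$ is absolutely continuous and vanishes at $y=\pm1$. Hence
\[
\int_{-1}^1\Gamma_y(u,y)\,dy=-\int_{-1}^1g(u,y)\,u_y\,dy,
\]
and we arrive at
\begin{equation}\label{eq:square}
I(u)=\tfrac12\|u_x\|^2+\tfrac12\|u_y-g(u,y)\|^2 .
\end{equation}

Put $z=u_y-g(u,y)$. Since $|u_y|\le|z|+M|u|$ and $u(x,-1)=0$, Gr\"onwall's inequality gives
\[
|u(x,y)|\le e^{2M}\int_{-1}^1|z(x,t)|\,dt .
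\]
Thus $\|u\|\le2e^{2M}\|z\|$ and $\|u_y\|\le(1+2Me^{2M})\|z\|$. Together with \eqref{eq:square}, this proves (I1).

If $u_n\to u$ as in (I2), then $g(u_n,y)$ is bounded in $L^2(\Omega)$ and converges almost everywhere to $g(u,y)$. It therefore converges weakly in $L^2(\Omega)$, and (I2) follows from \eqref{eq:square}.

Step 2 of the proof of part (i) in Section~\ref{sec:flex} now applies without change.
\end{proof}

\end{document}
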